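\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Colored complete subgraphs and systems of equations over finite fields via edge-by-edge counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vinh's theorem that a large set of vertices in an $(n,d,\lambda)$-colored graph contains almost all colorings of $K_t$. The proof adds the edges of $K_t$ one at a time, and the inductive step is a single application of the Cauchy--Schwarz inequality. It also shows that the colorings are equidistributed. As a consequence, almost all systems of norm, bilinear or quadratic equations have the expected number of solutions in any large set.
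\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of the theorem of Vinh (\cite[Theorem 2.7]{vinh}) from which he derived the solvability of almost all systems of norm, bilinear and quadratic equations over finite fields. We begin with the background and the earlier argument. Throughout, $t\ge2$ is fixed, $q$ is a large odd prime power, and $X\gg Y$ means $Y=o(X)$.

Chapman, Erdo\u{g}an, Hart, Iosevich and Koh (\cite{chapman}) proved that, for $k\le r$, a set of at least $Cq^{(r+k)/2}$ points of $\F_q^r$ determines a positive proportion of all $k$-simplices. Vinh (\cite{vinh}) viewed the distances as colors on the edges of a graph and showed that only the spectra of the color classes matter. Suppose that there are about $n/d$ colors, each forming an $(n,d,\lambda)$-graph. By the colored version of a theorem of Alon (\cite[Theorem 4.10]{ks}), any $m\gg\lambda(n/d)^{t-1}$ vertices contain every coloring of $K_t$. Vinh's theorem says that $m\gg\lambda(n/d)^{t/2}$ vertices already contain almost every coloring.

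Vinh's proof follows the plan of \cite{chapman}. It counts paths of length two, and then copies of $K_{2,k}$ by an induction that needs a special calculus of error terms. These counts give the second moment of the number of colored stars, and show that most tuples are the leaves of stars of most types. The stars are finally assembled into complete graphs by a second induction, which builds nested families of good tuples by pigeonholing. Pham and Vinh (\cite{pv}) used the same plan over finite valuation rings, and pinned stars remain the building blocks in recent Euclidean work (\cite{ipps,bfopr}). Other methods are available for quadratic forms (see Bennett et al.\ \cite{bhipr} and Pham, Shen and Xue \cite{psx}), but they depend on the geometry of the form. We know of no other proof for general colored graphs.

Our proof needs no count of stars or bipartite graphs, and no selection of good tuples. We measure the $\ell^1$ distance between the distribution of colorings and its expected value, and show that adding an edge increases this distance only slightly. The only input is the standard variance bound for degrees, whose proof we include.

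The ingredients have precedents. Treating one edge at a time is the usual proof of the counting lemma for dense graphs (\cite[Lemma 4.1]{ls}); see \cite{cfz,ip} for counting a fixed configuration in sparse graphs. Splitting a set according to the colors already revealed resembles the reuse of a weak random source after conditioning on a few bits (\cite{nz}). The point here is that, once the errors are summed over all colorings, the edge-by-edge argument reaches the exponent $t/2$ directly.

\section{Statement of results}

\subsection{Colorings of complete subgraphs}

An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$. Let each edge of $G=(V,E)$ receive one color from a set $\C$. Following \cite{vinh}, we say that $G$ is an $(n,d,\lambda)$-colored graph if the edges of each color $c$ form an $(n,d_c,\lambda)$-graph on $V$, where $d_c=(1+o(1))d$ uniformly in $c$. We put $K=|\C|$ and $p_c=d_c/n$.

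A coloring of $K_t$ is a map $\chi$ from the pairs of $\{1,\dots,t\}$ to $\C$. A set $U\subset V$ contains $\chi$ if there are distinct $x_1,\dots,x_t\in U$ such that $x_ix_j$ is an edge of color $\chi(ij)$ for all $i<j$.

\begin{theorem}[{\cite[Theorem 2.7]{vinh}}]\label{main}
Let $t\ge2$, and let $G$ be an $(n,d,\lambda)$-colored graph with $K=(1-o(1))n/d$ colors. Every set $U$ of $m\gg\lambda(n/d)^{t/2}$ vertices contains at least $(1-o(1))K^{\binom t2}$ colorings of $K_t$.
\end{theorem}

We will obtain this from an inequality that holds for all $m$ and $K$. Let $\nu(\chi)$ be the number of tuples $(x_1,\dots,x_t)\in U^t$ in which every $x_ix_j$ is an edge of color $\chi(ij)$, and let $p_\chi=\prod_e p_{\chi(e)}$.

\begin{theorem}\label{equi}
For every set $U$ of $m\ge1$ vertices in an $(n,d,\lambda)$-colored graph with $K$ colors,
\begin{equation}\label{l1}
\sum_\chi\left|\frac{\nu(\chi)}{m^t}-p_\chi\right|\le\binom t2\frac{\lambda K^{t/2}}{m}.
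\end{equation}
\end{theorem}

Both theorems are proved in Sections \ref{s-var} and \ref{s-main}. An example in Section \ref{s-sharp} shows that Theorem \ref{main} can fail when $m=\frac12\lambda(n/d)^{t/2}$, for every $t$.

\subsection{Norm, bilinear and quadratic equations}

Let $r\ge2$. Let $B$ be a non-degenerate bilinear form and $Q$ a non-degenerate quadratic form on $\F_q^r$, and let $N:\F_{q^r}\to\F_q$ be the norm.

\begin{theorem}\label{equations}
Let $X$, $F:X\times X\to\F_q$ and $s$ be given by one of the following rows.
\[
\begin{array}{llll}
 & X & F(x,y) & s\\ \hline
\textup{(a)} & \F_q^r & B(x,y)\ \text{ or }\ Q(x-y) & r\\
\textup{(b)} & \F_q\times\F_q^r & B(u,v)-a-b\ \text{ for } x=(a,u),\ y=(b,v) & r+1\\
\textup{(c)} & \F_{q^r} & N(x+y) & r\\
\textup{(d)} & \{x: Q(x)=1\} & Q(x-y) & r-1
\end{array}
\]
Suppose that $\E\subset X$ and $|\E|\gg q^{(s+t-1)/2}$. Then, for $(1-o(1))q^{\binom t2}$ choices of $\lambda_{ij}\in\F_q$, the system
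\[
F(x_i,x_j)=\lambda_{ij},\qquad 1\le i<j\le t,
\]
has $(1+o(1))|\E|^tq^{-\binom t2}$ solutions in $\E^t$.
\end{theorem}

This contains the statements on almost all systems in \cite[Theorems 2.11, 2.16, 2.22, 2.25 and 2.26]{vinh}. For norm equations, the hypothesis there is the stronger one $|\E|\gg q^{(r+t)/2}$. Our proof of Theorem \ref{equations} uses no character sums.

\section{Degrees in pseudo-random graphs}\label{s-var}

For a color $c$, a vertex $y$ and a set $S$ of vertices, define
\[
\delta_c(y,S)=\#\{x\in S: xy\text{ is an edge of color }c\}-p_c|S|.
\]
The following fact is well known (\cite[Theorem 9.2.4]{as}).

\begin{lemma}\label{variance}
In an $(n,d,\lambda)$-colored graph, $\sum_{y\in V}\delta_c(y,S)^2\le\lambda^2|S|$ for all $c\in\C$ and $S\subset V$.
\end{lemma}

\begin{proof}
Let $A_c$ be the adjacency matrix of color $c$, and $J$ the all-one matrix. The symmetric matrix $A_c-p_cJ$ vanishes on constant vectors and agrees with $A_c$ on their orthogonal complement, so its norm is at most $\lambda$. It maps the indicator vector of $S$ to $\delta_c(\cdot,S)$.
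\end{proof}

\section{Adding one edge - Proofs of Theorems \ref{main} and \ref{equi}}\label{s-main}

\begin{proof}[Proof of Theorem \ref{equi}]
Since the color classes are edge-disjoint, and by Lemma \ref{variance}, we have
\begin{equation}\label{hyp}
\sum_{c\in\C}p_c\le1,\qquad
\sum_{c\in\C}\sum_{y\in U}\delta_c(y,S)^2\le K\lambda^2|S|\quad\text{for all }S\subset U.
\end{equation}
For a set $H$ of edges of $K_t$ and $\chi\in\C^H$, let $\nu_H(\chi)$ count the tuples in $U^t$ such that $x_ix_j$ is an edge of color $\chi(ij)$ for all $ij\in H$. Put
\[
D(H)=\sum_{\chi\in\C^H}\Big|\nu_H(\chi)-m^t\prod_{e\in H}p_{\chi(e)}\Big|.
\]
As $D(\emptyset)=0$, it suffices to show that adding an edge $e\notin H$ increases $D$ by at most $\lambda K^{t/2}m^{t-1}$. Relabel so that $e=\{1,2\}$, and write a coloring of $H+e$ as $(\chi,c)$, where $c$ is the color of $e$. By the triangle inequality and $\sum_cp_c\le1$,
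\begin{equation}\label{step}
D(H+e)\le D(H)+\sum_{\chi,c}\big|\nu_{H+e}(\chi,c)-p_c\,\nu_H(\chi)\big|.
\end{equation}

Fix $z=(x_3,\dots,x_t)\in U^{t-2}$. Classify the vertices $x\in U$ by the colors of the pairs $xx_j$ with $\{1,j\}\in H$, discarding $x$ if one of these pairs is not an edge. This gives a family $\mathcal P_z$ of at most $K^{t-2}$ disjoint subsets of $U$, which does not depend on $x_2$.

Now fix $x_2=y$ as well. For a given $\chi$, the set of $x_1$ for which $(x_1,y,z)$ is counted by $\nu_H(\chi)$ is either empty or a class $S\in\mathcal P_z$. Accordingly, the contribution of $(y,z)$ to $\nu_{H+e}(\chi,c)-p_c\nu_H(\chi)$ is either $0$ or $\delta_c(y,S)$. No class arises from two different $\chi$, because a tuple has at most one coloring. Hence the sum in (\ref{step}) is at most
\[
\sum_{z\in U^{t-2}}\ \sum_{S\in\mathcal P_z}\sum_{c\in\C}\sum_{y\in U}|\delta_c(y,S)|.
\]
For each $z$, the inner triple sum has at most $K^{t-1}m$ terms. By (\ref{hyp}), their squares add up to at most $K\lambda^2\sum_{S\in\mathcal P_z}|S|\le K\lambda^2m$. The Cauchy--Schwarz inequality therefore bounds the triple sum by $\lambda K^{t/2}m$. Summing over the $m^{t-2}$ choices of $z$ completes the proof.
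\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $p_c=(1+o(1))/K$, each coloring with $\nu(\chi)=0$ contributes $(1+o(1))K^{-\binom t2}$ to the left side of (\ref{l1}). The right side is $o(1)$, so there are $o(K^{\binom t2})$ such colorings. If $G$ has no loops, the tuples counted by $\nu(\chi)$ have distinct entries, and we are done.

If loops are allowed, discard the at most $\binom t2m^{t-1}$ tuples with a repeated entry. This changes the left side of (\ref{l1}) by at most $\binom t2/m$. Apart from the trivial case $A_c=J$, the trace of $A_c^2$ gives $(n-1)\lambda^2\ge d_c(n-d_c)\ge n-1$. Thus $\lambda\ge1$ and $m\to\infty$, and the same argument applies.
\end{proof}

\begin{remark}\label{general}
The proof of (\ref{l1}) used the spectrum only through (\ref{hyp}). It is valid for any edge-colored graph, with or without loops, and any numbers $p_c,\lambda\ge0$ satisfying (\ref{hyp}). The colors may also be placed on ordered pairs $(x,y)$. In that case, direct each edge of $K_t$ from its smaller to its larger end, read all pairs in the direction of their edges, and relabel so that the new edge goes from $1$ to $2$.
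\end{remark}

\section{Systems of equations - Proof of Theorem \ref{equations}}

Give the pair $(x,y)\in X\times X$ the color $F(x,y)$, so that $K=q$, and take $U=\E$. We will verify (\ref{hyp}) with $K\lambda^2=3q^s$, and with $p_c=(1+o(1))/q$ for $c\ne0$. By Remark \ref{general}, the left side of (\ref{l1}) is then at most
\[
\varepsilon=\sqrt3\binom t2\frac{q^{(s+t-1)/2}}{|\E|}=o(1).
\]
The colorings with $|\nu(\chi)/|\E|^t-p_\chi|>\sqrt\varepsilon\,p_\chi$ therefore have $\sum p_\chi\le\sqrt\varepsilon$. All but $o(q^{\binom t2})$ colorings avoid the color $0$, and these have $p_\chi=(1+o(1))q^{-\binom t2}$. The theorem will follow.

The verification is the collision count of the leftover hash lemma (\cite{ill}). For distances and dot products, it corresponds to the orthogonality computations in \cite{chapman}. Put
\[
\sigma=|X|\sum_cp_c^2,\qquad w(x,x')=\#\{y\in X:F(x,y)=F(x',y)\}.
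\]
Suppose either that all $p_c$ equal $1/q$, or that for every $x$ the function $F(x,\cdot)$ takes each value $c$ exactly $p_c|X|$ times. In both cases $\sum_{y\in X}p_{F(x,y)}=\sigma$ for every $x$, and expanding the square gives
\begin{equation}\label{collision}
\sum_c\sum_{y\in X}\delta_c(y,S)^2=\sum_{x,x'\in S}\big(w(x,x')-\sigma\big).
\end{equation}
This is at most $|X||S|$ if $w(x,x')\le\sigma$ whenever $x\ne x'$. In cases (a)--(c) we have $|X|=q^s$, so only this last condition needs to be checked.

\medskip
\emph{Cases} (a) \emph{and} (b). Take $p_c=1/q$, so that $\sigma=|X|/q$. For $x\neq x'$, the function $y\mapsto F(x,y)-F(x',y)$ is affine, and by non-degeneracy it is not identically zero. It thus has at most $|X|/q$ zeros.

\medskip
\emph{Case} (c). The norm is a homomorphism from $\F_{q^r}^*$ onto $\F_q^*$, with kernel of size $h=(q^r-1)/(q-1)$. Take $p_0=q^{-r}$, and $p_c=hq^{-r}$ for $c\ne0$. Then
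\[
\sigma\ge(q-1)h^2q^{-r}=h-hq^{-r}\ge h-1.
\]
If $x\ne x'$ and $N(x+y)=N(x'+y)$, then $y\ne-x'$, and $(x+y)/(x'+y)$ is an element of the kernel other than $1$. This element determines $y$, so $w(x,x')\le h-1$.

\medskip
\emph{Case} (d). Let $B_Q$ be the symmetric bilinear form with $B_Q(x,x)=Q(x)$. On $X$ we have $Q(x-y)=2-2B_Q(x,y)$, so after renaming the colors we may assume that $F=B_Q$. Take $p_c=1/q$. For $S\subset X$, the quantity $\Phi(y)=\sum_c\delta_c(y,S)^2$ is defined for all $y\in\F_q^r$, and $\Phi(\alpha y)=\Phi(y)$ for $\alpha\in\F_q^*$. The map $(\alpha,y)\mapsto\alpha y$ on $\F_q^*\times X$ is at most two-to-one, since $Q(\alpha y)=\alpha^2$. By case (a),
\[
\sum_{y\in X}\Phi(y)\le\frac2{q-1}\sum_{y\in\F_q^r}\Phi(y)\le\frac{2q^r}{q-1}|S|\le3q^{r-1}|S|.
\]
This proves (\ref{hyp}) in all cases, and with it Theorem \ref{equations}. \qed

\section{Finite Euclidean graphs - Sharpness of Theorem \ref{main}}\label{s-sharp}

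The example below combines the familiar discriminant obstruction with an isotropic direction. We claim no novelty for these devices; see \cite{hikr,bhipr,psx} for sharpness results on distances and simplices. We use one known fact, which plays no part in the proofs above (\cite{bst}; see also \cite[Theorem 10.1]{vinh}). If $Q$ is non-degenerate on $\F_q^r$, $r\ge2$ and $c\ne0$, then the pairs with $Q(x-y)=c$ form a $(q^r,(1+o(1))q^{r-1},2q^{(r-1)/2})$-graph.

Take $r=t+1$ and $Q(u)=u_1^2+\dots+u_{t-1}^2+u_tu_{t+1}$. With the colors $c\in\F_q^*$, we obtain a $(q^{t+1},q^t,2q^{t/2})$-colored graph. The set $U=\{u:u_{t+1}=0\}$ has size $q^t=\frac12\lambda(n/d)^{t/2}$.

To each $\chi\in\F_q^{\binom t2}$ attach the symmetric matrix $\Gamma$ of order $t-1$ given by
\[
\Gamma_{ii}=\chi(it),\qquad \Gamma_{ij}=\tfrac12\big(\chi(it)+\chi(jt)-\chi(ij)\big)\quad(i\ne j).
\]
This correspondence is a bijection. If $x_1,\dots,x_t\in U$ realize $\chi$, then $\Gamma=MM^T$, where the $i$-th row of $M$ consists of the first $t-1$ coordinates of $x_i-x_t$. Hence $\det\Gamma$ is a square.

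On the other hand, the leading minor of order $t-2$ (equal to $1$ if $t=2$) is a nonzero polynomial of bounded degree, so it vanishes on a proportion $O(1/q)$ of symmetric matrices. When it does not vanish, $\det\Gamma$ takes each value once as the last diagonal entry varies. Thus $\det\Gamma$ is a non-square for a proportion $\frac12-o(1)$ of all $\chi$. Only a proportion $O(1/q)$ of them use the value $0$, so $U$ misses at least $(\frac12-o(1))(q-1)^{\binom t2}$ colorings of $K_t$.

\end{document}
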